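\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=18mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\vv}{\varepsilon}
\newcommand{\kl}{\underline k}
\newcommand{\ku}{\overline k}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title[The standard coalescent with sum kernels]{Scaling Asymptotics for Marcus--Lushnikov Processes with Sum Kernels: the Standard Coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Marcus--Lushnikov process that starts from $n$ particles of mass $1/n$ and merges masses $x$ and $y$ at rate $x^\lambda+y^\lambda$. For every $\lambda\in(0,1)$ we prove that it converges in law as $n\to\infty$. The limit starts from infinitesimal particles, and near time zero it follows a self-similar solution of Smoluchowski's equation. This settles Aldous's problem on standard coalescents for these kernels, for which a coalescent starting from infinitesimal particles had been obtained by compactness. We also show that an exponent $a\in(0,\lambda)$, which dimensional analysis does not give, governs the finite system: the number of clusters at a fixed time has order $n^a$, and the time of total coalescence minus $a\ln n$ converges in law. After a random time change, the process is described exactly by conditioned subordinators with a time-dependent L\'evy measure. We control that measure by a space-time change and a uniform-in-time coupling estimate.
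\end{abstract}

\maketitle

\section{Background and main results}

\subsection{Background}
Particles that merge in pairs are used to model aerosols, polymers and the growth of planets. The mean-field theory has a stochastic and a deterministic form. In the Marcus--Lushnikov process, each pair of particles with masses $x$ and $y$ merges at rate $K(x,y)$. Smoluchowski's coagulation equation is the corresponding law of large numbers; see \cite{Nor,CF,CB}. That approximation applies while each particle carries a negligible share of the total mass. It does not describe the last stage, in which particles of macroscopic mass appear and the system remains random.

For the three solvable kernels the last stage is well understood. Start from $n$ particles of mass $1/n$. If $K=1$, the limit as $n\to\infty$ is Kingman's coalescent \cite{Kin}. If $K=x+y$, the limit after a time shift by $\frac12\ln n$ is the standard additive coalescent \cite{EP,AP}. If $K=xy$, another normalization gives the standard multiplicative coalescent \cite{Ald97}. Aldous \cite[Section 5]{Ald99} asked for the analogue for other homogeneous kernels. The problem is to obtain a canonical \emph{standard coalescent} as the limit of the finite systems, and to link its early stage to a self-similar solution of Smoluchowski's equation.

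The closest earlier work concerns the sum kernels
\begin{equation}\label{K}
K(x,y)=x^\lambda+y^\lambda,\qquad 0<\lambda<1,
\end{equation}
which interpolate between the constant and the additive kernel. Fournier \cite{F1} and Fournier and L\"ocherbach \cite{FLo} defined the dynamics for infinitely many particles. For kernels comparable to \eqref{K}, Fournier \cite{F2} constructed by compactness a coalescent that starts from infinitesimal particles. Compactness does not identify the law of that process, and leaves open whether the finite systems converge. On the deterministic side, self-similar profiles exist \cite{FL05}. Their behaviour at small sizes involves an exponent for which no formula is known \cite{vDE,FL06,EM,CM}. For convergence to self-similarity with solvable kernels and with perturbations of the constant kernel, see \cite{MP,CT}.

Our starting point is the paper of Bao and Wang \cite{BW} on time-inhomogeneous L\'evy-driven SDEs with vanishing drifts. They change space and time so that the scaling produces a dissipative linear drift, at the price of a time-dependent L\'evy measure. They then obtain estimates that are uniform in time, from moment bounds and from a coupling through the common part of two jump measures. Exponential decay in the new time becomes a power rate in the original time. We apply this idea to the time-dependent L\'evy measure that turns out to govern the Marcus--Lushnikov process with kernel \eqref{K}.

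\subsection{Main results}
Throughout, $K$ is given by \eqref{K}, and
\[
\omega:=1/(1-\lambda),\qquad s_t:=t^{\omega}.
\]
Let $\overline\cS$ be the set of non-increasing sequences $x=(x_i)_{i\ge1}$ in $[0,\infty)$ with $\Lambda(x):=\sum_ix_i^\lambda<\infty$. It is complete and separable for the metric
\[
d(x,y):=\sum_i|x_i^\lambda-y_i^\lambda|.
\]
Let $\cS$ be the closed subset on which $\sum_ix_i=1$. We write $\mathbf P_x$ for the law of the coalescent started from $x\in\cS$; its definition for infinitely many particles is recalled in Subsection \ref{s22}.

Let $X^n(t)\in\cS$ be the ranked masses of the process started from $n$ particles of mass $1/n$. Let $N^n(t)$ be its number of clusters, and $\zeta_n:=\inf\{t:N^n(t)=1\}$. The symbol $\Rightarrow$ denotes convergence in law, and path spaces carry the Skorokhod topology.

\subsubsection{\bf Asymptotics: the standard coalescent}

\begin{theorem}\label{T1}
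There is a c\`adl\`ag $\cS$-valued process $(X(t))_{t>0}$ such that, for every $t_0>0$,
\[
(X^n(t))_{t\ge t_0}\Rightarrow(X(t))_{t\ge t_0}\quad\text{as } n\to\infty.
\]
It is a Markov process with transition laws $(\mathbf P_x)_{x\in\cS}$, and its largest mass $X_1(t)$ tends to $0$ almost surely as $t\downarrow0$.
\end{theorem}

We call $X$ the standard coalescent with kernel $K$. The proof describes its law through the jumps of a conditioned subordinator; see \eqref{Pi} and \eqref{law}. In the additive case this role is played by the stable subordinator of index $1/2$ \cite{AP}. Here the L\'evy measure is the measure $g$ of the next theorem.

\subsubsection{\bf Asymptotics: dynamical scaling near time zero}

\begin{theorem}\label{T2}
There is a measure $g$ on $(0,\infty)$, with $\int x\,g(\d x)=1$ and $\int(x^\lambda+x^2)\,g(\d x)<\infty$, such that
\[
\sum_iX_i(t)\,\delta_{X_i(t)/s_t}\longrightarrow x\,g(\d x)\quad\text{weakly, in probability, as }t\downarrow0.
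\]
The function $G(q):=\int(1-\e^{-qx})\,g(\d x)$ satisfies
\begin{equation}\label{prof}
\frac{qG'(q)}{G(q)}=1-(1-\lambda)\int x^\lambda(1-\e^{-qx})\,g(\d x),\qquad q>0.
\end{equation}
\end{theorem}

Equation \eqref{prof} says that $s_t^{-1}G(s_tq)$ solves the Laplace form \eqref{lap} of Smoluchowski's equation. So $g$ is a self-similar profile.

\subsubsection{\bf Asymptotics: the number of clusters and the coalescence time}
Set
\begin{equation}\label{am}
m:=\int x^\lambda\,g(\d x),\qquad a:=1-(1-\lambda)m.
\end{equation}

\begin{theorem}\label{T3}
We have $0<a<\lambda$. Jointly with the convergence in Theorem $\ref{T1}$, $n^{-a}N^n$ converges in law to a process $Z$ with values in $(0,\infty)$, and
\[
Z(t)=Z(t_0)\exp\Big(-\int_{t_0}^t\Lambda(X(v))\,\d v\Big),\qquad 0<t_0<t.
\]
The limit $Z_\infty:=\lim_{t\to\infty}\e^tZ(t)$ exists in $(0,\infty)$ almost surely, and
\[
\zeta_n-a\ln n\Rightarrow\ln Z_\infty+\mathsf G,
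\]
where $\mathsf G$ is a standard Gumbel variable independent of $Z_\infty$.
\end{theorem}

By \eqref{prof}, $G$ is regularly varying at infinity with index $a$. Thus $1+a$ is the small-size exponent of the profile, denoted by $\tau$ in \cite{vDE}. Theorem \ref{T3} shows that it can be read off from the finite system.

We add three comments on what is new, what is borrowed and what is not proved.
\begin{enumerate}
\item The three theorems concern a regime outside the law of large numbers. We reach it through an exact formula (Proposition \ref{Pexact}): at suitable stopping times, the law of $X^n$ is expressed, for every $n$, through a single solution of Smoluchowski's equation. Product formulas are classical for solvable kernels \cite{HSES,Pit}. For \eqref{K} we obtain one by a random time change.

\item As an auxiliary step we need the large-time behaviour of that one solution, with a power rate (Proposition \ref{Pconv}). Its proof follows the scheme of \cite{BW}, although no theorem of \cite{BW} applies directly. The weighted cost in the coupling is that of Hairer and Mattingly \cite{HM}, and the use of Laplace exponents follows Menon and Pego \cite{MP}.

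\item We treat the exact kernel \eqref{K} and equal initial masses. We do not prove that every coalescent whose largest mass vanishes at time zero has the law of $X$.
\end{enumerate}

Section \ref{s2} contains the coupling estimates. Section \ref{s3} gives the exact formula and the moment bounds. In Section \ref{s4} we study the rescaled L\'evy measures, and in Section \ref{s5} we pass to the limit in the exact formula. The theorems are proved in Section \ref{s6}. Constants $c,C>0$ may change from line to line.

\section{Estimates for jump dynamics: the coupling approach}\label{s2}

\subsection{Uniform-in-time estimates for time-inhomogeneous jump operators}
For a kernel $J_u(\xi,y)\ge0$, defined for $u\ge0$ and $0<\xi<y$, let
\begin{equation}\label{L}
\mathscr L_uh(\xi):=-\omega\xi h'(\xi)+\int_\xi^\infty\big(h(y)-h(\xi)\big)J_u(\xi,y)\,\d y.
\end{equation}

\begin{theorem}\label{Tcoup}
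Let $R_u(\xi)$ and $V_u(\xi)>0$ be $C^1$-functions on $[0,\infty)\times(0,\infty)$ for which the integral in \eqref{L} converges absolutely. Assume the following.
\begin{itemize}
\item[(i)] $\partial_uR=\mathscr L_uR$, and $R$ is bounded on $[0,U]\times(0,\infty)$ for each $U$.
\item[(ii)] $\partial_uV\ge\mathscr L_uV+c_1V-c_2$ for some $c_1,c_2>0$. Moreover $\sup_uV_u(1)<\infty$, and $V_u(\xi)\to\infty$ as $\xi\to0$ and as $\xi\to\infty$, uniformly in $u$.
\item[(iii)] For each $L>0$ there is $j_L>0$ such that $V_u(\xi_1)\vee V_u(\xi_2)\le L$ implies
\[
\int_{\xi_1\vee\xi_2}^\infty J_u(\xi_1,y)\wedge J_u(\xi_2,y)\,\d y\ge j_L.
\]
\end{itemize}
Then there are $a\in\R$, $\delta\in(0,1)$ and $C>0$ such that $|R_u(\xi)-a|\le C\e^{-\delta u}(1+V_u(\xi))$ for all $u,\xi$.
\end{theorem}

\begin{proof}
Put $L=8c_2/c_1$, $H=2+4c_2/j_L$, $\delta=\min\{1/2,c_1/2,c_2/H\}$ and $\eta_u=(1+\|R_0\|_\infty)\e^{-\delta u}$. We claim that
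\[
F(u,\xi_1,\xi_2):=R_u(\xi_1)-R_u(\xi_2)-\eta_u\big(H+V_u(\xi_1)+V_u(\xi_2)\big)<0.
\]
This holds at $u=0$. Also $F\to-\infty$ when $(\xi_1,\xi_2)$ leaves the compact subsets of $(0,\infty)^2$, locally uniformly in $u$. If the claim fails, there are therefore a first time $u>0$ and a point $(\xi_1,\xi_2)$ at which $F(u,\cdot,\cdot)$ attains the maximum $0$. The space derivatives vanish there, so (i) and (ii) give
\begin{align*}
0\le\partial_uF\le{}&\int_{\xi_1}^\infty F(u,y,\xi_2)J_u(\xi_1,y)\,\d y+\int_{\xi_2}^\infty F(u,\xi_1,y)J_u(\xi_2,y)\,\d y\\
&+\eta_u\Big(3c_2-\frac{c_1}2\big(V_u(\xi_1)+V_u(\xi_2)\big)\Big).
\end{align*}
Both integrands are non-positive. If $V_u(\xi_1)+V_u(\xi_2)>L$, the last term is negative, which is a contradiction. Otherwise we keep only the common part of the two kernels. Since
\[
F(u,y,\xi_2)+F(u,\xi_1,y)=F(u,\xi_1,\xi_2)+F(u,y,y)\le-\eta_uH,
\]
the right-hand side is at most $\eta_u(3c_2-Hj_L)<0$, again a contradiction. This proves the claim.

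Let $a_u=R_u(1)$ and fix $v\ge0$. The claim gives $|R_v-a_v|<C\e^{-\delta v}(1+V_v)$. By (ii), the function $W_u=C\e^{-\delta v}\e^{c_2(u-v)}(1+V_u)$ satisfies $\partial_uW>\mathscr L_uW$. At a first zero of $\pm(R_u-a_v)-W_u$ with $u>v$, the time derivative would be non-negative and the image under $\mathscr L_u$ non-positive, which is impossible. Hence $|a_u-a_v|\le C\e^{-\delta v}$ for $v\le u\le v+1$. So $a_u$ converges at rate $\e^{-\delta u}$, and the assertion follows.
\end{proof}

\subsection{Coupling two coalescents}\label{s22}
The next estimate is essentially due to \cite{F1,FLo}. We include its short proof.

\begin{lemma}\label{Lfeller}
Let $x,y\in\cS$ have finitely many non-zero terms. The coalescents $X^x,X^y$ started from them can be coupled so that, for all $T,\eta>0$,
\[
\P\Big(\sup_{t\le T}d(X^x(t),X^y(t))>\eta\Big)\le\eta^{-1}\e^{2(\Lambda(x)+\Lambda(y))T}d(x,y).
\]
\end{lemma}

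\begin{proof}
Pad the sequences with zeros to a common finite length. A merger involving a zero mass has no effect. In the state $(x,y)$, let the pair $i<j$ merge in both systems at rate $K(x_i,x_j)\wedge K(y_i,y_j)$, and in only one system at the excess rate. The excess rate is at most $d_i+d_j$, where $d_i=|x_i^\lambda-y_i^\lambda|$.

Ranking does not increase $\ell^1$-distances, and $(v,w)\mapsto(v^{1/\lambda}+w^{1/\lambda})^\lambda$ is $1$-Lipschitz for the $\ell^1$-norm. So a common merger does not increase $d$. A merger in one system increases $d$ by at most $2(x_j^\lambda+y_j^\lambda)\le2(x_i^\lambda+y_i^\lambda)$. The drift of $d$ is thus at most $2(\Lambda(x)+\Lambda(y))\,d(x,y)$. Since $\Lambda$ decreases at mergers, the maximal inequality for non-negative supermartingales gives the result.
\end{proof}

Finite configurations are dense in $\cS$. Hence $x\mapsto\mathbf P_x$ extends to a continuous map from $\cS$ to the laws on $D([0,\infty),\cS)$. The extension is a Markov process \cite{F1,FLo}.

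We also need to follow the number of clusters. Equip $E:=\cS\times\R$ with the sum metric $d_E$. For a constant $a>0$, which will be that of \eqref{am}, put
\[
Y^n(t):=\big(X^n(t),\ln(n^{-a}N^n(t))\big).
\]
Let $(P_t)$ be the semigroup of the Markov process $Y(t)=(X(t),z-\int_0^t\Lambda(X(v))\,\d v)$ started from $(x,z)$, where $X$ has law $\mathbf P_x$.

\begin{lemma}\label{LY}
{\rm(a)} For all $t\ge0$ and $h>0$,
\[
\E\Big[1\wedge\sup_{t\le v\le t+h}d_E(Y^n(v),Y^n(t))\Big]\le\sqrt{3h}\;\E\Lambda(X^n(t)).
\]
{\rm(b)} If the chains $Y^n$ are started from states $y_n\to y\in E$, they converge in law to $Y$ started from $y$, in $D([0,\infty),E)$ and at each fixed time.
\end{lemma}

\begin{proof}
In a state $x$ with $N\ge2$ clusters, the total merger rate is $(N-1)\Lambda$, and $\Lambda\ge1$. The mean distance travelled per unit time is at most
\[
\sum_{i<j}2x_j^\lambda K(x_i,x_j)+(N-1)\Lambda\ln\frac N{N-1}\le3\Lambda^2.
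\]
As $\Lambda$ is non-increasing in time, the left-hand side in (a) is at most $\E[1\wedge3h\Lambda(X^n(t))^2]$. This gives (a).

In (b), $N^n(0)\to\infty$ and $\Lambda(X^n(0))$ is bounded. The process $(N^n(t)-1)\exp(\int_0^t\Lambda(X^n(v))\,\d v)$ is a martingale. On $[0,T]$ it has at most $N^n(0)$ jumps, of bounded size, so its variance is $O(N^n(0))$. By Doob's inequality,
\[
\sup_{t\le T}\Big|\ln\frac{N^n(t)}{N^n(0)}+\int_0^t\Lambda(X^n(v))\,\d v\Big|\to0\quad\text{in probability}.
\]
Together with the continuity of $x\mapsto\mathbf P_x$, this proves convergence of the paths. By (a), the limit has no fixed time of discontinuity.
\end{proof}

\section{Two preliminaries}\label{s3}

Let $f_t(j)$, $j\ge1$, solve Smoluchowski's equation
\begin{equation}\label{smol}
\partial_tf_t(j)=\frac12\sum_{i<j}K(i,j-i)f_t(i)f_t(j-i)-f_t(j)\sum_{i\ge1}K(i,j)f_t(i),\qquad f_0(j)=\mathbf 1_{\{j=1\}},
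\end{equation}
and put $M_p(t):=\sum_jj^pf_t(j)$. Since $K(i,j)\le i+j$, there is a global non-negative solution with $M_4$ bounded on bounded time intervals \cite{Whi}. For every $h$ of at most quadratic growth we then have
\begin{equation}\label{weak}
\frac{\d}{\d t}\sum_jh(j)f_t(j)=\frac12\sum_{i,j}K(i,j)\big(h(i+j)-h(i)-h(j)\big)f_t(i)f_t(j).
\end{equation}
In particular $M_1=1$ and $M_0'=-M_0M_\lambda$. The space-changed solution is the finite measure
\[
\nu_t:=s_t\sum_jf_t(j)\,\delta_{j/s_t}.
\]

\subsection{Characterization of the time-changed coalescent}
For $r>0$, define
\begin{equation}\label{Tnr}
\kappa_n(r):=nM_0(rn^{1-\lambda}),\qquad T_{n,r}:=\inf\Big\{t:\int_0^t(N^n(v)-1)\,\d v>\int_0^r\kappa_n(v)\,\d v\Big\}.
\end{equation}
The stopping time $T_{n,r}$ is infinite if total coalescence comes first.

\begin{proposition}\label{Pexact}
Let $r>0$, $b=1/s_r$ and $t=rn^{1-\lambda}$. Let $S^n$ be the compound Poisson process with L\'evy measure $\nu_t$. Denote by $\Delta^n_\ell$ its ranked jumps up to time $\ell$, and by $k^n_\ell$ their number. Then, for measurable $H\ge0$,
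\begin{equation}\label{exact}
\E\big[H(X^n(T_{n,r}),N^n(T_{n,r}));\,T_{n,r}<\infty\big]=n\int_0^\infty\E\big[H(\Delta^n_\ell/b,k^n_\ell);\,S^n_\ell=b,\ k^n_\ell\ge2\big]\frac{\d\ell}\ell.
\end{equation}
\end{proposition}

\begin{proof}
Use $\tau=\int_0^tM_0(v)\,\d v$ as a new time for \eqref{smol}, and let $p_\tau=f_t/M_0(t)$. This is a probability measure on the positive integers, and
\[
\partial_\tau p_\tau(j)=\sum_{i<j}i^\lambda p_\tau(i)p_\tau(j-i)-j^\lambda p_\tau(j).
\]
For a finite set $B$ put $w_\tau(B)=|B|!\,p_\tau(|B|)$. Summing over the unordered splittings of $B$ into two non-empty sets, we obtain
\begin{equation}\label{w}
\partial_\tau w_\tau(B)=\sum_{\{B',B''\}}K(|B'|,|B''|)\,w_\tau(B')w_\tau(B'')-|B|^\lambda w_\tau(B).
\end{equation}

Now label the initial particles, so that the state of the coalescent is a partition of $\{1,\dots,n\}$, and run it with the clock $n^{-\lambda}\int_0^\cdot(N^n(v)-1)\,\d v$. When there are $k\ge2$ blocks, two blocks $B',B''$ merge at rate $K(|B'|,|B''|)/(k-1)$. The total rate is $\sum_B|B|^\lambda$, which is additive over the blocks. We claim that a given partition $\pi$ with $k\ge2$ blocks is the state at clock time $\tau$ with probability
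\[
\frac{(k-1)!}{(n-1)!}\prod_{B\in\pi}w_\tau(B).
\]
This is true at $\tau=0$. The chain enters $\pi$ from partitions with $k+1$ blocks, whose prefactor $k!$ is divided by $k$ in the transition rate. So \eqref{w} shows that the expression solves the forward equations. These form a finite linear system, and the claim follows.

There are $n!/\prod_ij_i!$ ordered partitions with block sizes $j_1,\dots,j_k$. Hence the block sizes, listed in uniformly random order, equal $(j_1,\dots,j_k)$ with probability
\[
\frac nk\prod_{i=1}^kp_\tau(j_i),\qquad j_1+\dots+j_k=n,\quad k\ge2.
\]
For $t=rn^{1-\lambda}$ we have $\tau=n^{-\lambda}\int_0^r\kappa_n(v)\,\d v$, so this describes the state at $T_{n,r}$. The jumps of $S^n/b$ are independent and equal $j/n$ with probability $p_\tau(j)$, because $bs_t=n$. Finally $\int_0^\infty\P(k^n_\ell=k)\,\ell^{-1}\d\ell=1/k$, which gives \eqref{exact}.
\end{proof}

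\subsection{Uniform moment estimates}
Define
\[
k(x,y):=\frac{K(x,y)\big(x^\lambda+y^\lambda-(x+y)^\lambda\big)}{2x^\lambda y^\lambda}.
\]
With $v=(x\wedge y)/(x\vee y)$, this equals $\frac12(1+v^\lambda)\big(1-v^{-\lambda}((1+v)^\lambda-1)\big)$. It lies in $(0,1)$ for $v\in(0,1]$ and tends to $1/2$ as $v\to0$. Hence there are constants with
\[
0<\kl\le k(x,y)\le\ku<1.
\]
The drift of $\Lambda(X^n)$ in the state $x$ is $-\sum_{i\ne j}k(x_i,x_j)x_i^\lambda x_j^\lambda\le-\kl\Lambda(\Lambda-1)$. By Jensen's inequality,
\begin{equation}\label{ELam}
\E\Lambda(X^n(t))\le(1-\e^{-\kl t})^{-1},\qquad t>0.
\end{equation}

We turn to $f_t$. Write $e_x=1-\e^{-qx}$ and
\[
\phi_t(q):=\sum_je_jf_t(j),\qquad\psi_t(q):=\sum_jj^\lambda e_jf_t(j).
\]
Since $e_{i+j}=e_i+e_j-e_ie_j$, \eqref{weak} gives
\begin{equation}\label{lap}
\partial_t\phi_t=-\phi_t\psi_t.
\end{equation}
For $t\ge1$ we make the space-time change $u=\ln t$, $\xi=qs_t$, and set $m_u:=tM_\lambda(t)$,
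\begin{gather*}
\Phi_u(\xi):=s_t\phi_t(q)=\int(1-\e^{-\xi x})\,\nu_t(\d x),\qquad\Psi_u(\xi):=t\psi_t(q),\\
\Theta_u(\xi):=m_u-\Psi_u(\xi)=\int x^\lambda\e^{-\xi x}\,\nu_t(\d x).
\end{gather*}
From $v^i/i!\le\e^v-1$ we get $\xi^i|\Phi_u^{(i)}(\xi)|\le i!\,\Phi_u(\xi)$ for $i\ge1$. This will be used without comment.

\begin{proposition}\label{Pmom}
There are $\mu\in(0,\lambda\wedge(1-\lambda))$ and $C>0$ such that the following hold for all $u=\ln t\ge0$ and $\xi>0$.
\begin{itemize}
\item[(a)] $\int x\,\nu_t(\d x)=1$, $\int x^2\,\nu_t(\d x)\le C$, $\kl\le(1/M_\lambda)'\le\ku$ and $C^{-1}\le m_u\le C$.
\item[(b)] $\Phi_u(\xi)\le\xi\wedge(C\xi^{\lambda-\mu})$, $\Psi_u(\xi)\le C(\xi\wedge1)$, $|\Theta_u'(\xi)|\le C$, and
\[
\Theta_u(\xi)+\xi|\Theta_u'(\xi)|+\xi^2|\Theta_u''(\xi)|\le C\xi^{-\mu}.
\]
\item[(c)] $\Phi_u(1)\ge C^{-1}$. For each $L\ge1$ there are $L'>L$ and $c_L>0$, independent of $u$, such that $\Theta_u(L')\le\Theta_u(L)/2$, and such that $\Theta_u\ge c_L$ and $|\Theta_u'|/\Theta_u\ge c_L$ on $(0,L]$.
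\end{itemize}
\end{proposition}

\begin{proof}
(a) By \eqref{weak} and H\"older's inequality, $M_2'=2M_{1+\lambda}\le2M_2^\lambda$, so $M_2\le Cs_t$. Also $M_\lambda'=-\sum_{i,j}k(i,j)i^\lambda j^\lambda f_t(i)f_t(j)$, which gives the remaining bounds.

(b) Let $z=(i+j)^\lambda$. Since $e_i,e_j\le1$,
\[
i^\lambda e_i+j^\lambda e_j-ze_{i+j}=ze_ie_j-(z-i^\lambda)e_i-(z-j^\lambda)e_j\le e_ie_j(i^\lambda+j^\lambda-z).
\]
Thus $\partial_t\psi_t\ge-\ku\psi_t^2$. Fix $q\le1$ and let $t_0=(2\e/\kl)q^{\lambda-1}$. Then
\[
\phi_{t_0}(q)\le q^\lambda M_\lambda(t_0)\le q/(2\e)\le\phi_0(q)/\e.
\]
By \eqref{lap}, $\psi_v(q)\ge1/t_0$ for some $v\le t_0$. Hence $\psi_t(q)\ge1/(t_0+\ku t)$ for $t\ge t_0$. Using \eqref{lap} again, together with $\phi_t(q)\le q$, we find $\phi_t(q)\le Cq(t_0/t)^{1/\ku}$ for all $t>0$. In the new variables,
\[
\Phi_u(\xi)\le C\xi^{\lambda-\mu_0}\quad\text{for }\xi\le s_t,\qquad\mu_0:=(1-\lambda)(1/\ku-1)>0.
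\]
For $\xi\ge s_t$ we have $\Phi_u(\xi)\le s_tM_0(t)\le2\Phi_u(s_t)$. This proves the bound on $\Phi_u$ for any positive $\mu<\min\{\mu_0,\lambda,1-\lambda\}$.

Next, $\Psi_u'=|\Theta_u'|\le\int x^{1+\lambda}\,\nu_t(\d x)\le C$ and $\Psi_u\le m_u$. By Fubini's theorem,
\begin{equation}\label{ThetaD}
\Theta_u(\xi)=\frac1{\Gamma(1-\lambda)}\int_0^\infty\Phi_u'(\xi+z)z^{-\lambda}\,\d z\le C\int_0^\infty(\xi+z)^{\lambda-\mu-1}z^{-\lambda}\,\d z=C\xi^{-\mu}.
\end{equation}
Finally $\xi|\Theta_u'(\xi)|+\xi^2|\Theta_u''(\xi)|\le C\Theta_u(\xi/2)$.

(c) The probability measure $x\,\nu_t(\d x)$ has bounded mean. The functions $(1-\e^{-x})/x$ and $x^{\lambda-1}\e^{-Lx}$ are convex and decreasing. So Jensen's inequality bounds $\Phi_u(1)$ and $\Theta_u(L)$ from below, and (b) then provides $L'$. As $\ln\Theta_u$ is convex, $|\Theta_u'|/\Theta_u\ge(\ln2)/(L'-L)$ on $(0,L]$.
\end{proof}

\section{Quantitative asymptotics of the time-space changed L\'evy measures}\label{s4}

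The following proposition collects what is needed to pass to the limit in \eqref{exact}.

\begin{proposition}\label{Pconv}
There is a measure $g$ on $(0,\infty)$, with $\int x\,g(\d x)=1$ and $\int(x^\lambda+x^2)\,g(\d x)<\infty$, such that $x^\lambda\nu_t(\d x)\to x^\lambda g(\d x)$ weakly as $t\to\infty$. It satisfies \eqref{prof}. With $m$ and $a$ as in \eqref{am}, we have $0<a<\lambda$ and
\begin{equation}\label{M0}
M_0(t)\sim c_0t^{-m}=c_0s_t^{a-1}\quad\text{as }t\to\infty
\end{equation}
for some $c_0>0$. Moreover, there are $c,L>0$ such that
\begin{equation}\label{aper}
\int(1-\cos\theta x)\,\nu_t(\d x)\ge c|\theta|^{a/2},\qquad t\ge1,\quad L\le|\theta|\le\pi s_t.
\end{equation}
\end{proposition}

\subsection{A jump operator in the Laplace variable}
Let $c_\lambda=\lambda/\Gamma(1-\lambda)$, and let
\[
Dw(\xi):=c_\lambda\int_\xi^\infty\frac{w(z)-w(\xi)}{(z-\xi)^{1+\lambda}}\,\d z=\frac1{\Gamma(1-\lambda)}\int_0^\infty w'(\xi+z)z^{-\lambda}\,\d z
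\]
be the generator of the $\lambda$-stable subordinator. It maps $1-\e^{-\xi x}$ to $x^\lambda\e^{-\xi x}$, so $D\Phi=\Theta$. It commutes with differentiation, and $D(\xi w')=\xi(Dw)'+\lambda Dw$ by scaling. Here and below we often omit the index $u$.

Put $\sigma:=\xi\Phi'/\Phi\in(0,1)$ and $\mathcal T:=\partial_u+\omega\xi\partial_\xi$. The operator $\mathcal T$ is $t\partial_t$ at fixed $q$. By \eqref{weak} with $h(j)=j^\lambda\e^{-qj}$, we have $\partial_tD\phi_t=-D(\phi_t\psi_t)$ for $q\ge0$. This and \eqref{lap} yield
\begin{equation}\label{evol}
\partial_u\ln\Phi=\omega(1-\sigma)-\Psi,\qquad\mathcal T\Theta=D(\Phi\Theta)+(1-m_u)\Theta,\qquad\mathcal T\sigma=\xi\Theta'=D(\Phi\sigma)-\lambda\Theta.
\end{equation}

The profile equation \eqref{prof} says that $\sigma$ is an affine function of $\Theta$. We therefore study the intercept of the tangent to the curve $\xi\mapsto(\Theta(\xi),\sigma(\xi))$. For a function $w$, define
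\[
\cR[w]:=w-\frac{\Theta}{\Theta'}\,w'.
\]
Then $\cR[1]=1$, $\cR[\Theta]=0$, and
\begin{equation}\label{quot}
(w/\Theta)'=\cR[w]\,(1/\Theta)'.
\end{equation}
Let $\mathscr L_u$ be the operator \eqref{L} with the positive kernel
\[
J_u(\xi,y):=c_\lambda\,(1/\Theta)'(y)\int_y^\infty\frac{\Phi(z)\Theta(z)}{(z-\xi)^{1+\lambda}}\Big(1+\frac{(1+\lambda)\Theta(\xi)}{|\Theta'(\xi)|\,(z-\xi)}\Big)\,\d z.
\]

\begin{lemma}\label{Lid}
Let $\gamma:=\mu/2$, and let $w=\sigma$ or $w=\xi^\gamma$. Then
\[
(\partial_u-\mathscr L_u)\cR[w]=\cR\big[\mathcal Tw-D(\Phi w)\big],
\]
and the integral defining $\mathscr L_u\cR[w]$ converges absolutely.
\end{lemma}

\begin{proof}
The derivation $\mathcal T$ commutes with $\xi\partial_\xi$. Writing $\cR[w]=w-\Theta\cdot(\xi w')/(\xi\Theta')$, we get
\[
\mathcal T\cR[w]=\cR[\mathcal Tw]-(w'/\Theta')\,\cR[\mathcal T\Theta].
\]
By \eqref{evol}, $\cR[\mathcal T\Theta]=\cR[D(\Phi\Theta)]$. Also $\cR[D\Phi]=0$. Fix $(u,\xi)$ and let
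\[
\beta(z):=w(z)-\cR[w](\xi)-\frac{w'(\xi)}{\Theta'(\xi)}\,\Theta(z).
\]
By linearity, at the point $\xi$,
\begin{equation}\label{id1}
\mathcal T\cR[w]-\cR\big[\mathcal Tw-D(\Phi w)\big]=\cR[D(\Phi\beta)]=D(\Phi\beta)+\frac{\Theta}{|\Theta'|}\,(D(\Phi\beta))'.
\end{equation}
We have $\beta(\xi)=\beta'(\xi)=0$. Hence, after an integration by parts in the second formula,
\[
D(\Phi\beta)(\xi)=c_\lambda\int_\xi^\infty\frac{\Phi(z)\beta(z)}{(z-\xi)^{1+\lambda}}\,\d z,\qquad(D(\Phi\beta))'(\xi)=(1+\lambda)c_\lambda\int_\xi^\infty\frac{\Phi(z)\beta(z)}{(z-\xi)^{2+\lambda}}\,\d z.
\]
By \eqref{quot},
\[
\beta(z)=\Theta(z)\int_\xi^z\big(\cR[w](y)-\cR[w](\xi)\big)(1/\Theta)'(y)\,\d y.
\]
With an absolute value inside the integral, this expression is $O((z-\xi)^2)$ as $z\downarrow\xi$. It is $O(z^\gamma)$ as $z\to\infty$, because $|\cR[w]|(1/\Theta)'\le|w|(1/\Theta)'+|w'|/\Theta$ and $|w(y)|+y|w'(y)|=O(y^\gamma)$. Since $\Phi(z)z^{\gamma-1-\lambda}$ is integrable at infinity, Fubini's theorem applies. It turns the right-hand side of \eqref{id1} into $\int_\xi^\infty(\cR[w](y)-\cR[w](\xi))J_u(\xi,y)\,\d y$.
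\end{proof}

\begin{lemma}\label{Lver}
The functions $R:=\cR[\sigma]$ and $V:=\cR[\xi^\gamma]=\xi^\gamma+\gamma\xi^{\gamma-1}\Theta/|\Theta'|$ satisfy the assumptions of Theorem $\ref{Tcoup}$.
\end{lemma}

\begin{proof}
(i) By \eqref{evol} and Lemma \ref{Lid}, $(\partial_u-\mathscr L_u)R=-\lambda\cR[\Theta]=0$. The measure $\nu_t$ is carried by $[1/s_t,\infty)$, so $\Theta/|\Theta'|\le s_t$ and $|R|\le1+|\partial_q(q\phi_t'/\phi_t)|$. By \eqref{lap},
\[
\frac{q\phi_t'(q)}{\phi_t(q)}=\frac q{\e^q-1}-\int_0^tq\psi_v'(q)\,\d v.
\]
The $q$-derivative of this function is bounded by $C+2\int_0^tM_{1+\lambda}(v)\,\d v$.

(ii) Proposition \ref{Pmom} gives $V_u(1)\le C$, and $V_u(\xi)\ge c\xi^{\gamma-1}$ for $\xi\le1$. Also $V_u(\xi)\ge\xi^\gamma$. By Lemma \ref{Lid},
\[
(\partial_u-\mathscr L_u)V=\omega\gamma V-A-A'\,\Theta/|\Theta'|,\qquad A:=D(\xi^\gamma\Phi).
\]
The term $\omega\gamma V$ is the gain from the space change. By Proposition \ref{Pmom}(b),
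\[
|(y^\gamma\Phi)'|\le Cy^{\lambda-1}(y^\gamma\wedge y^{-\gamma}),\qquad|(y^\gamma\Phi)''|\le Cy^{\lambda-2+\gamma}(y^\gamma\wedge y^{-\gamma}).
\]
The first bound is decreasing in $y$, so $|A|\le C\int_0^\infty z^{-1}(z^\gamma\wedge z^{-\gamma})\,\d z\le C$. The second gives $|A'(\xi)|\le C\xi^{\gamma-1}(\xi^\gamma\wedge\xi^{-\gamma})$, because $2\gamma<1$. Therefore, for a large $L$, we have $|A'|\Theta/|\Theta'|\le\omega\gamma V/2$ outside $[1/L,L]$. On $[1/L,L]$ this term is bounded, by Proposition \ref{Pmom}(c). So (ii) holds with $c_1=\omega\gamma/2$.

(iii) Since $V\ge\xi^\gamma$, it is enough to consider $\xi_1,\xi_2\le L$, where $L\ge1$. Then
\begin{align*}
\int_L^\infty J_u(\xi_1,y)\wedge J_u(\xi_2,y)\,\d y&\ge c_\lambda\int_L^\infty(1/\Theta)'(y)\int_y^\infty\frac{\Phi(z)\Theta(z)}{z^{1+\lambda}}\,\d z\,\d y\\
&=c_\lambda\int_L^\infty\frac{\Phi(z)}{z^{1+\lambda}}\Big(1-\frac{\Theta(z)}{\Theta(L)}\Big)\d z\ge\frac{c_\lambda\Phi(1)}{2\lambda(L')^\lambda}.
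\end{align*}
By Proposition \ref{Pmom}(c), this is bounded below uniformly in $u$.
\end{proof}

\subsection{Proof of Proposition \ref{Pconv}}
\emph{Step 1: convergence.} Theorem \ref{Tcoup} gives $a\in\R$ and $\delta\in(0,1)$ with $|R-a|\le C\e^{-\delta u}(1+V)$. We will see that this $a$ agrees with \eqref{am}. Multiply by $(1/\Theta)'$ and integrate over $(0,\xi)$, using \eqref{quot}, $\sigma(0+)=1$ and $\Theta(0)=m_u$. After multiplication by $\Theta(\xi)$, this gives
\begin{equation}\label{aff}
\Big|\sigma-1+\frac{1-a}{m_u}\Psi\Big|\le C\e^{-\delta u}\Big(\xi^\gamma+\frac\Psi{m_u}\Big)\le C\e^{-\delta u}\xi^\gamma.
\end{equation}
We integrate \eqref{aff} against $c_\lambda\Phi(\xi)\xi^{-1-\lambda}\d\xi$. The integrals of $1$, $\sigma$ and $\Psi$ are $m_u$, $\lambda m_u$ and $-t^2M_\lambda'(t)$, respectively. That of $\xi^\gamma$ is bounded, since $\gamma<\mu$. Dividing by $m_u$, we obtain
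\[
(1-a)(1/M_\lambda)'(t)=1-\lambda+O(t^{-\delta}).
\]
As $\kl\le(1/M_\lambda)'\le\ku<1$, it follows that $a<\lambda$. Integration in $t$ yields
\begin{equation}\label{mu}
m_u=m+O(\e^{-\delta u}),\qquad m:=\frac{1-a}{1-\lambda}>1.
\end{equation}
Since $M_0'=-M_0M_\lambda$, this proves \eqref{M0}.

By \eqref{evol}, \eqref{aff} and \eqref{mu}, $|\partial_u\ln\Phi_u(\xi)|\le C\e^{-\delta u}\xi^\gamma$. So $\Phi_u$ converges pointwise to a positive function $G$. A pointwise limit of Bernstein functions is a Bernstein function, and the derivatives converge as well. Because $G(\xi)\le\xi\wedge(C\xi^{\lambda-\mu})$, it has no constant and no linear term. Thus $G(\xi)=\int(1-\e^{-\xi x})\,g(\d x)$ for a measure $g$ on $(0,\infty)$.

Dominated convergence in the identity in \eqref{ThetaD} gives
\[
\Theta_u(\xi)\to\Theta_\infty(\xi):=\int x^\lambda\e^{-\xi x}\,g(\d x),\qquad\xi\ge0.
\]
Hence $x^\lambda\nu_t\to x^\lambda g$ weakly, and $m,a$ satisfy \eqref{am}. The assertions on the first two moments of $g$ follow from Proposition \ref{Pmom}(a). Letting $u\to\infty$ in \eqref{aff} gives \eqref{prof}, that is,
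\begin{equation}\label{prof2}
\xi G'(\xi)/G(\xi)=a+(1-\lambda)\Theta_\infty(\xi).
\end{equation}

\emph{Step 2: $a>0$.} Letting $\xi\to\infty$ in \eqref{prof2} shows that $a\ge0$. Suppose that $a=0$. Since $\Theta_\infty(\xi)\le C\xi^{-\mu}$, the function $G$ is then bounded, and $G'(y)\le C\Theta_\infty(y)/y$. As $\Theta_\infty=DG$ is decreasing,
\[
\Theta_\infty(\xi)\le C\Theta_\infty(\xi)\int_0^\infty(\xi+z)^{-1}z^{-\lambda}\,\d z=C\xi^{-\lambda}\Theta_\infty(\xi).
\]
This is impossible for large $\xi$.

\emph{Step 3: proof of \eqref{aper}.} Let $\mathcal E(u,\xi)=|\sigma_u(\xi)-a|+\xi|\sigma_u'(\xi)|$. By \eqref{evol} and Proposition \ref{Pmom}(b), both $\mathcal T\sigma$ and $\mathcal T(\xi\sigma')$ are $O(\xi^{-\mu})$. Let $L\ge1$, $q\le1$ and $\xi=qs_t\ge L$. Integrating in time at fixed $q$, we get
\[
\mathcal E(u,\xi)\le\mathcal E\big((1-\lambda)\ln(L/q),L\big)+CL^{-\mu}.
\]
By Step 1 and \eqref{prof2}, the limit of the first term on the right as $q\to0$ is at most $CL^{-\mu}$. We can therefore choose $L$ large, and then $q_0$ small, so that for $L\le\xi\le q_0s_t$,
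\[
\sigma\ge a/2,\qquad-\xi^2\Phi''/\Phi=\sigma(1-\sigma)-\xi\sigma'\ge2c_3,\qquad\text{where }c_3:=a(1-a)/4.
\]
In this range $\Phi(\xi)\ge c\xi^{a/2}$ and $\int(\xi x)^2\e^{-\xi x}\,\nu_t(\d x)\ge2c_3\Phi(\xi)$. Choose $B\ge1$ such that $v^2\e^{-v}\le c_3(1-\e^{-v})$ for $v\ge B$. Then
\[
\int_{\{\xi x\le B\}}(\xi x)^2\,\nu_t(\d x)\ge c_3\Phi(\xi)\ge c\xi^{a/2}.
\]
Take $\xi=B|\theta|$, and use $1-\cos v\ge v^2/4$ for $|v|\le1$. This proves \eqref{aper} for $L\le|\theta|\le q_0s_t/B$.

For $q_0s_t/B\le|\theta|\le\pi s_t$ we use only the atom of $\nu_t$ at $1/s_t$. By \eqref{smol}, \eqref{M0} and $m>1$, its mass is
\[
s_tM_0(t)\exp\Big(-\int_0^tM_0(v)\,\d v\Big)\ge cs_t^a.
\]
Since $1-\cos(\theta/s_t)\ge c$ in this range, \eqref{aper} follows.\qed

\section{The limit of the time-changed coalescent: subordinator bridges}\label{s5}

Let $S$ be the subordinator with L\'evy measure $g$ and no drift. By Proposition \ref{Pconv}, the bound \eqref{aper} holds for $g$ and all $|\theta|\ge L$. Hence, for $\ell>0$ and $\vv\in(0,\infty]$, the sum of the jumps of size at most $\vv$ up to time $\ell$ has a bounded continuous density $\rho_\ell^\vv$ on $\R$. We write $\rho_\ell=\rho_\ell^\infty$.

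For a sequence $x$, let $x^{>\vv}$ be obtained by keeping only the terms larger than $\vv$, and let $|x|=\sum_ix_i$. Let $\Delta_\ell$ be the ranked jumps of $S$ up to time $\ell$. For $b>0$, the formulas
\[
\mathbf Q_{\ell,b}\big[H(x^{>\vv})\big]:=\E\big[H(\Delta_\ell^{>\vv})\,\rho_\ell^\vv(b-|\Delta_\ell^{>\vv}|)\big],\qquad\vv>0,
\]
are consistent. They define a measure $\mathbf Q_{\ell,b}$ of total mass $\rho_\ell(b)$. After normalization it is the law of $\Delta_\ell$ given $S_\ell=b$. By Mecke's formula for Poisson processes, for $h\ge0$ with $h(0)=0$,
\begin{equation}\label{mecke}
\begin{split}
\mathbf Q_{\ell,b}\Big[\sum_ih(x_i)\Big]&=\ell\int h(y)\rho_\ell(b-y)\,g(\d y),\\
\mathbf Q_{\ell,b}\Big[\sum_{i\ne j}h(x_i)h(x_j)\Big]&=\ell^2\iint h(y)h(y')\rho_\ell(b-y-y')\,g(\d y)g(\d y').
\end{split}
\end{equation}
In particular, $\mathbf Q_{\ell,b}$ is carried by $\overline\cS$. For $r>0$ and $b=1/s_r$, define
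\begin{equation}\label{Pi}
\Pi_r(H):=\int_0^\infty\mathbf Q_{\ell,b}\Big[H\big(x/b,\ \ln(c_0\ell b^{-a})\big)\Big]\frac{b\,\d\ell}\ell.
\end{equation}
Let $\Pi_r^B$ be defined in the same way, with $\ell$ restricted to $[1/B,B]$.

\begin{proposition}\label{Pbridge}
Fix $r>0$ and $B>1$. The measure $\P(Y^n(T_{n,r})\in\cdot\,,\ T_{n,r}<\infty)$ dominates a measure that converges weakly on $E$ to $\Pi_r^B$ as $n\to\infty$. In particular, $\Pi_r$ is carried by $E$, $\Pi_r(E)\le1$, and for every open $O\subset E$,
\begin{equation}\label{port}
\liminf_{n\to\infty}\P\big(T_{n,r}<\infty,\ Y^n(T_{n,r})\in O\big)\ge\Pi_r(O).
\end{equation}
\end{proposition}

\begin{proof}
We use the notation of Proposition \ref{Pexact}, so that $t=rn^{1-\lambda}$ and $n=bs_t$. Let $\vv\in(0,\infty]$ not be an atom of $g$, and let $S^{n,\vv}_\ell$ be the sum of the jumps of $S^n$ of size at most $\vv$ up to time $\ell$. For $y\in s_t^{-1}\mathbb Z$,
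\[
s_t\P(S^{n,\vv}_\ell=y)=\frac1{2\pi}\int_{-\pi s_t}^{\pi s_t}\e^{-i\theta y}\exp\Big(-\ell\int_{(0,\vv]}(1-\e^{i\theta x})\,\nu_t(\d x)\Big)\d\theta.
\]
The inner integral converges by Proposition \ref{Pconv}. By \eqref{aper}, its real part is at least $c|\theta|^{a/2}-C_\vv$. Dominated convergence gives
\begin{equation}\label{llt}
\sup_{y\in s_t^{-1}\mathbb Z}\big|s_t\P(S^{n,\vv}_\ell=y)-\rho_\ell^\vv(y)\big|\to0.
\end{equation}
The same formula with $\vv=\infty$ shows that, for $\ell\ge1/B$ and $t\ge1$,
\begin{equation}\label{llb}
\sup_ys_t\P(S^n_\ell=y)\le C_B.
\end{equation}

Let $\mathbf Q^n_\ell:=s_t\P(\Delta^n_\ell\in\cdot\,,\ S^n_\ell=b)$. The jumps larger than $\vv$ are independent of $S^{n,\vv}_\ell$ and converge in law to $\Delta_\ell^{>\vv}$. By \eqref{llt}, the image of $\mathbf Q^n_\ell$ under $x\mapsto x^{>\vv}$ converges weakly to that of $\mathbf Q_{\ell,b}$. By Mecke's formula and \eqref{llb},
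\[
\limsup_n\mathbf Q^n_\ell\big[d(x,x^{>\vv})\big]\le C_B\,\ell\int_{(0,\vv]}y^\lambda\,g(\d y),
\]
which tends to $0$ with $\vv$. Hence $\mathbf Q^n_\ell\to\mathbf Q_{\ell,b}$ weakly on $\overline\cS$. The limit is carried by the closed set $\{|x|=b\}$.

The variable $k^n_\ell$ is Poisson with mean $\ell s_tM_0(t)\sim c_0\ell b^{-a}n^a$. Since $a>0$, the probability of a fixed relative deviation from the mean is $O(\e^{-cn^a})=o(1/s_t)$. So, on the event $\{S^n_\ell=b\}$ as well, we may replace $n^{-a}k^n_\ell$ by $c_0\ell b^{-a}$ and drop the condition $k^n_\ell\ge2$ in the limit.

Now restrict the integral in \eqref{exact} to $[1/B,B]$. This defines the dominated measure, and it converges to $\Pi_r^B$ by \eqref{llb} and bounded convergence. The other assertions follow by letting $B\to\infty$.
\end{proof}

For random variables $U_{n,r}$, possibly defined only on an event, we write $U_{n,r}\rightsquigarrow c$ if
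\[
\lim_{r\downarrow0}\liminf_{n\to\infty}\P\big(U_{n,r}\text{ is defined and }|U_{n,r}-c|<\eta\big)=1\quad\text{for all }\eta>0.
\]
By \eqref{Tnr} and \eqref{M0}, for fixed $r$,
\begin{equation}\label{kap}
\kappa_n(r)\sim c_0r^{-m}n^a\quad\text{as }n\to\infty.
\end{equation}

\begin{lemma}\label{Llln}
We have $\Pi_r(E)\to1$ as $r\downarrow0$. Moreover, for each $q>0$,
\[
\frac{N^n(T_{n,r})}{\kappa_n(r)}\rightsquigarrow1,\qquad r\Lambda(X^n(T_{n,r}))\rightsquigarrow m,\qquad s_r\sum_i\big(1-\e^{-qX_i^n(T_{n,r})/s_r}\big)\rightsquigarrow G(q).
\]
\end{lemma}

\begin{proof}
The variable $S_1$ has mean $1$, finite variance and an integrable characteristic function. Let $\varphi$ be the centred Gaussian density with the same variance. The local central limit theorem for densities \cite[Section XV.5]{Fel}, whose proof applies to real $\ell$, gives
\[
\sup_y\big|\sqrt\ell\,\rho_\ell(y)-\varphi((y-\ell)/\sqrt\ell)\big|\to0\quad\text{as }\ell\to\infty.
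\]
Fix $L$ and let $b=1/s_r\to\infty$. The part of \eqref{Pi} with $|\ell-b|\le L\sqrt b$ has total mass tending to $\int_{-L}^L\varphi$. Since $\Pi_r(E)\le1$ and $L$ is arbitrary, $\Pi_r(E)\to1$.

In the same range of $\ell$ we have $\ell/b\to1$, and $c_0\ell b^{-a}=c_0r^{-m}\ell/b$. Also, uniformly in this range, the ratio $\rho_\ell(b-y)/\rho_\ell(b)$ is bounded and tends to $1$ for each $y$. Take $h(y)=y^\lambda$ or $h(y)=1-\e^{-qy}$; in both cases $\int(h+h^2)\,\d g<\infty$. By \eqref{mecke}, under $\mathbf Q_{\ell,b}/\rho_\ell(b)$ the mean of $b^{-1}\sum_ih(x_i)$ tends to $\int h\,\d g$ and its variance tends to $0$. These sums are continuous on $\overline\cS$. The assertions now follow from \eqref{port} and \eqref{kap}.
\end{proof}

The next lemma relates the stopping times to the original time.

\begin{lemma}\label{Ltime}
$T_{n,r}/r\rightsquigarrow1$.
\end{lemma}

\begin{proof}
Let $0<\theta<\theta'\le1$. On $\{T_{n,r}<\infty\}$, the definition \eqref{Tnr} gives
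\[
\int_{T_{n,\theta r}}^{T_{n,\theta'r}}(N^n(v)-1)\,\d v=\int_{\theta r}^{\theta'r}\kappa_n(v)\,\d v.
\]
Both integrands are non-increasing, so
\[
\frac{\kappa_n(\theta'r)}{N^n(T_{n,\theta r})-1}\le\frac{T_{n,\theta'r}-T_{n,\theta r}}{(\theta'-\theta)r}\le\frac{\kappa_n(\theta r)}{N^n(T_{n,\theta'r})-1}.
\]
By Lemma \ref{Llln} and \eqref{kap}, the two bounds converge in the sense of $\rightsquigarrow$ to $(\theta/\theta')^m$ and $(\theta'/\theta)^m$. Sum over a finite partition of $[\theta_0,1]$ and let its mesh tend to $0$. This yields $(T_{n,r}-T_{n,\theta_0r})/r\rightsquigarrow1-\theta_0$ for each $\theta_0\in(0,1)$.

If $\eta r<T_{n,\theta_0r}<\infty$ and $\theta_0r\Lambda(X^n(T_{n,\theta_0r}))>m/2$, then $\Lambda(X^n(\eta r))>m/(2\theta_0r)$. By Lemma \ref{Llln} and \eqref{ELam},
\[
\limsup_{r\downarrow0}\limsup_{n\to\infty}\P(T_{n,\theta_0r}>\eta r)\le\frac{2\theta_0}{m\kl\eta}.
\]
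Letting $\theta_0\downarrow0$ completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{T1}, Theorem \ref{T2} and Theorem \ref{T3}}\label{s6}

Let $g$ and $a$ be given by Proposition \ref{Pconv}. We first prove convergence of the pair $Y^n$.

\begin{proposition}\label{PY}
There is a c\`adl\`ag Markov process $(Y(t))_{t>0}=(X(t),\ln Z(t))_{t>0}$ in $E$, with semigroup $(P_t)$, such that $Y^n\Rightarrow Y$ in $D([t_0,\infty),E)$ for every $t_0>0$. For each $t>0$, $Y^n(t)\Rightarrow Y(t)$ and
\begin{equation}\label{law}
\P(Y(t)\in\cdot)=\lim_{r\downarrow0}\Pi_rP_t\quad\text{weakly}.
\end{equation}
\end{proposition}

\begin{proof}
For finite measures on $E$, let $\|\alpha-\alpha'\|$ be the supremum of $|\alpha(H)-\alpha'(H)|$ over the $1$-Lipschitz functions $H:E\to[0,1]$. Since $E$ is complete and separable, this is a complete metric for weak convergence.

Fix $t>0$. Let $\alpha_n$ be the law of $Y^n(t)$, and let
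\[
\alpha_{n,r}:=\P\big(Y^n(T_{n,r}+t)\in\cdot\,,\ T_{n,r}<\infty\big).
\]
By Lemma \ref{LY}(a) and \eqref{ELam}, for every $h>0$,
\[
\|\alpha_n-\alpha_{n,r}\|\le\P(T_{n,r}>h)+\sqrt{3h}\,(1-\e^{-\kl t})^{-1}.
\]
Apply the strong Markov property at $T_{n,r}$. By Proposition \ref{Pbridge} and Lemma \ref{LY}(b), $\alpha_{n,r}$ dominates a measure converging weakly to $\Pi_r^BP_t$. Since $\alpha_{n,r}(E)\le1$, letting $B\to\infty$ gives
\[
\limsup_n\|\alpha_{n,r}-\Pi_rP_t\|\le1-\Pi_r(E).
\]
Now use Lemmas \ref{Llln} and \ref{Ltime}, and then let $h\downarrow0$. We obtain
\[
\lim_{r\downarrow0}\limsup_{n\to\infty}\|\alpha_n-\Pi_rP_t\|=0.
\]
So $(\alpha_n)$ is a Cauchy sequence. Its limit is a probability measure on $E$, equal to $\lim_{r\downarrow0}\Pi_rP_t$.

By the Markov property at $t_0$ and Lemma \ref{LY}(b), $(Y^n(t))_{t\ge t_0}$ converges in law to a Markov process with semigroup $(P_t)$. These limits have no fixed time of discontinuity, so they are consistent as $t_0$ varies. They define $Y$ on $(0,\infty)$.
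\end{proof}

\begin{proof}[Proof of Theorem $\ref{T2}$]
The properties of $g$ were proved in Proposition \ref{Pconv}. Fix $q>0$ and let
\[
\Xi_t(x):=s_t\sum_i\big(1-\e^{-qx_i/s_t}\big).
\]
This function is continuous on $\cS$ and decreases at mergers. Let $0<\theta<1<\theta'$. By Lemma \ref{Ltime}, $T_{n,\theta t}<t<T_{n,\theta't}<\infty$ with probability tending to $1$, as $n\to\infty$ and then $t\downarrow0$. On this event,
\[
\Xi_t(X^n(T_{n,\theta't}))\le\Xi_t(X^n(t))\le\Xi_t(X^n(T_{n,\theta t})).
\]
By Lemma \ref{Llln}, the bounds converge in the sense of $\rightsquigarrow$ to $s_{\theta'}^{-1}G(s_{\theta'}q)$ and $s_\theta^{-1}G(s_\theta q)$. Letting $\theta,\theta'\to1$ gives $\Xi_t(X^n(t))\rightsquigarrow G(q)$. By Proposition \ref{PY}, $\Xi_t(X(t))\to G(q)$ in probability as $t\downarrow0$.

These functions are concave in $q$, so their derivatives also converge in probability:
\[
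\sum_iX_i(t)\,\e^{-qX_i(t)/s_t}\to\int\e^{-qx}\,x\,g(\d x).
\]
Both sides are Laplace transforms of probability measures, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}$]
The convergence and the Markov property are contained in Proposition \ref{PY}. For $\eta>0$, Theorem \ref{T2} shows that the total mass of the clusters larger than $\eta$ tends to $0$ in probability as $t\downarrow0$. Hence $X_1(t)\to0$ in probability. The convergence is almost sure because $X_1$ is non-decreasing.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T3}$]
In view of Propositions \ref{Pconv} and \ref{PY}, only the assertions on $Z_\infty$ and $\zeta_n$ remain. By \eqref{ELam},
\begin{equation}\label{tail}
\sup_n\E\int_t^\infty\big(\Lambda(X^n(v))-1\big)\,\d v\le\int_t^\infty\frac{\d v}{\e^{\kl v}-1}\longrightarrow0\quad\text{as }t\to\infty.
\end{equation}
The integrand is non-negative, and the same bound holds for $X$ by Fatou's lemma. Therefore $t+\ln Z(t)$ converges almost surely to a finite limit $\ln Z_\infty$.

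In a state with $k$ clusters, the holding time multiplied by $\Lambda$ is exponential with rate $k-1$, independently of the past. So, given the process up to time $t<\zeta_n$, the integral $\int_t^{\zeta_n}\Lambda(X^n(v))\,\d v$ is distributed as the maximum of $N^n(t)-1$ independent standard exponential variables. For fixed $t$, $N^n(t)\to\infty$ in probability. It follows that
\[
\mathsf G_{n,t}:=\int_t^{\zeta_n}\Lambda(X^n(v))\,\d v-\ln N^n(t)
\]
satisfies $(n^{-a}N^n(t),\mathsf G_{n,t})\Rightarrow(Z(t),\mathsf G)$, where $\mathsf G$ is a standard Gumbel variable independent of $Z(t)$.

Since $\Lambda(X^n(v))=1$ for $v\ge\zeta_n$, on the event $\{\zeta_n>t\}$ we have
\[
\zeta_n-a\ln n=t+\ln\big(n^{-a}N^n(t)\big)+\mathsf G_{n,t}-\int_t^\infty\big(\Lambda(X^n(v))-1\big)\,\d v.
\]
Let $n\to\infty$ and then $t\to\infty$. By \eqref{tail}, $\zeta_n-a\ln n\Rightarrow\ln Z_\infty+\mathsf G$.
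\end{proof}

\begin{thebibliography}{99}

\bibitem{Ald97} D. Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent, \emph{Ann. Probab.} 25 (1997), 812--854.

\bibitem{Ald99} D. Aldous, Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists, \emph{Bernoulli} 5 (1999), 3--48.

\bibitem{AP} D. Aldous and J. Pitman, The standard additive coalescent, \emph{Ann. Probab.} 26 (1998), 1703--1726.

\bibitem{BW} J. Bao and J. Wang, Quantitative asymptotics for time-inhomogeneous L\'evy-driven SDEs with asymptotically vanishing drifts, arXiv preprint, September 2026.

\bibitem{CM} J. A. Ca\~nizo and S. Mischler, Regularity, local behavior and partial uniqueness for self-similar profiles of Smoluchowski's coagulation equation, \emph{Rev. Mat. Iberoam.} 27 (2011), 803--839.

\bibitem{CT} J. A. Ca\~nizo and S. Throm, The scaling hypothesis for Smoluchowski's coagulation equation with bounded perturbations of the constant kernel, arXiv:1910.08015.

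\bibitem{CB} R. Catellier and S. Baudelet-Aponte Garcia, Convergence rate of observables in the Marcus--Lushnikov process toward Smoluchowski with singular homogeneous kernels, arXiv:2611.18380.

\bibitem{CF} E. Cepeda and N. Fournier, Smoluchowski's equation: rate of convergence of the Marcus--Lushnikov process, \emph{Stochastic Process. Appl.} 121 (2011), 1411--1444.

\bibitem{EM} M. Escobedo and S. Mischler, Dust and self-similarity for the Smoluchowski coagulation equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006), 331--362.

\bibitem{EP} S. N. Evans and J. Pitman, Construction of Markovian coalescents, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34 (1998), 339--383.

\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{F1} N. Fournier, On some stochastic coalescents, \emph{Probab. Theory Related Fields} 136 (2006), 509--523.

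\bibitem{F2} N. Fournier, Standard stochastic coalescence with sum kernels, \emph{Electron. Commun. Probab.} 11 (2006), 141--148.

\bibitem{FL05} N. Fournier and Ph. Lauren\c{c}ot, Existence of self-similar solutions to Smoluchowski's coagulation equation, \emph{Comm. Math. Phys.} 256 (2005), 589--609.

\bibitem{FL06} N. Fournier and Ph. Lauren\c{c}ot, Local properties of self-similar solutions to Smoluchowski's coagulation equation with sum kernels, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 136 (2006), 485--508.

\bibitem{FLo} N. Fournier and E. L\"ocherbach, Stochastic coalescence with homogeneous-like interaction rates, \emph{Stochastic Process. Appl.} 119 (2009), 45--73.

\bibitem{HM} M. Hairer and J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011, 109--117.

\bibitem{HSES} E. M. Hendriks, J. L. Spouge, M. Eibl and M. Schreckenberg, Exact solutions for random coagulation processes, \emph{Z. Phys. B} 58 (1985), 219--227.

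\bibitem{Kin} J. F. C. Kingman, The coalescent, \emph{Stochastic Process. Appl.} 13 (1982), 235--248.

\bibitem{MP} G. Menon and R. L. Pego, Approach to self-similarity in Smoluchowski's coagulation equations, \emph{Comm. Pure Appl. Math.} 57 (2004), 1197--1232.

\bibitem{Nor} J. R. Norris, Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent, \emph{Ann. Appl. Probab.} 9 (1999), 78--109.

\bibitem{Pit} J. Pitman, \emph{Combinatorial Stochastic Processes}, Lecture Notes in Math. 1875, Springer, 2006.

\bibitem{vDE} P. G. J. van Dongen and M. H. Ernst, Scaling solutions of Smoluchowski's coagulation equation, \emph{J. Statist. Phys.} 50 (1988), 295--329.

\bibitem{Whi} W. H. White, A global existence theorem for Smoluchowski's coagulation equations, \emph{Proc. Amer. Math. Soc.} 80 (1980), 273--276.

\end{thebibliography}

\end{document}
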